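\documentclass[twoside,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemme}[theo]{Lemma}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\x}{{\mathsf x}}
\newcommand{\y}{{\mathsf y}}
\newcommand{\z}{{\mathsf z}}
\newcommand{\fp}{{\mathsf u}}
\newcommand{\ind}{{\mathbf 1}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\title[Cobham's theorem for correlations]{A theorem of Cobham for the correlations of substitutive sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}

When two sequences are produced by finite automata working in unrelated bases, how much can one of them tell about the other? Call two real numbers $\alpha,\beta>1$ {\it multiplicatively independent} if $\log\alpha/\log\beta\notin\QQ$. The first answer was given in 1969 by A.~Cobham \cite{Co}: {\it a sequence which is automatic in two multiplicatively independent bases is ultimately periodic.} G.~Hansel conjectured the same for a sequence which is both $\alpha$-substitutive and $\beta$-substitutive. F.~Durand proved this for primitive substitutions \cite{Du1}, then for the so-called ``good'' substitutions \cite{Du2}, and finally for all substitutions \cite{Du3}.

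For automatic sequences the hypothesis of equality has been relaxed in several ways. Fagnot \cite{Fa} treated sequences with the same factors, and Byszewski, Konieczny and Krawczyk \cite{BKK} described the possible sets of common factors. Byszewski and Konieczny \cite{BK} treated sequences which agree on a set of density one, and Konieczny \cite{Ko} extended this to asymptotically automatic sequences. These theorems say nothing about two sequences which are merely correlated. Absence of correlation has been proved for sums of digits and related additive functions, for instance by B\'esineau \cite{Be}, Kamae \cite{Ka} and Kim \cite{Ki}, and for Ostrowski numeration in \cite{Sh,AST}. Those proofs rely on the additive structure.

Our main result covers arbitrary substitutions, which may be non-primitive, non-growing or erasing. It says that {\it the two sequences can be correlated only through their almost periodic parts}. We write $e(t)=e^{2\pi it}$. The other definitions are given at the end of this section.

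\begin{theo}\label{main}
Let $\alpha,\beta>1$ be multiplicatively independent, let $\x$ be $\alpha$-substitutive and let $\y$ be $\beta$-substitutive. Let $\rho$ be a joining of a frequency measure $\mu$ of $\x$ with a frequency measure $\mu'$ of $\y$. For all $f\in L^2(\mu)$ and $g\in L^2(\mu')$ there are numbers $c_\theta$ with $\sum|c_\theta|<\infty$ such that
$$
\int f(S^hp)\,\overline{g(q)}\,d\rho(p,q)=\sum_{\theta\in\QQ(\alpha)\cap\QQ(\beta)}c_\theta\, e(h\theta)\qquad(h\in\ZZ).
$$
In particular, if $\x$ and $\y$ are complex valued, every pointwise limit of the functions $h\mapsto\frac1{N_j}\sum_{n<N_j}\x_{n+h}\overline{\y_n}$, with $N_j\to\infty$, has this form.
\end{theo}

To our knowledge this is new even for primitive substitutions of constant length. It cannot follow from mutual singularity of spectra, as in \cite{Ka}, because the Rudin--Shapiro sequences in bases $2$ and $3$ both have Lebesgue spectral measure. Here are two consequences.

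\begin{coro}\label{disjoint}
Consider the subshifts of two primitive substitutions with multiplicatively independent dominant eigenvalues. Each of their joinings is relatively independent over the Kronecker factors, and each common measurable factor has discrete spectrum. They are disjoint if and only if they have no common eigenvalue other than $1$.
\end{coro}

\begin{coro}\label{ortho}
Let $\alpha,\beta,\x,\y$ be as in Theorem \ref{main}, with $\x,\y$ complex valued. Suppose that the substitution generating $\x$ is primitive or of constant length, and that $\frac1N\sum_{n<N}\x_ne(-n\theta)\to0$ for all $\theta\in\QQ(\alpha)\cap\QQ(\beta)$. Then $\frac1N\sum_{n<N}\x_n\overline{\y_n}\to0$.
\end{coro}

The method also gives the density form of Cobham's theorem for all substitutions.

\begin{theo}\label{density}
Let $\alpha,\beta>1$ be multiplicatively independent, let $\x$ be $\alpha$-substitutive and let $\y$ be $\beta$-substitutive. The set $\{n;\ \x_n=\y_n\}$ has upper density one if and only if $\x$ and $\y$ agree with one and the same periodic sequence outside a set of density zero.
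\end{theo}

For constant length this is essentially the theorem of \cite{BK}. When $\x=\y$, the words occurring infinitely often do so with bounded gaps \cite{Du2,DR}. The exceptional set is then finite, and we recover the theorems of \cite{Du2,Du3}.

In Section \ref{prelim} we attach flows to a substitution. In Section \ref{decoupling} we show that, in any joining of two such flows, the large tiles are almost independent at most scales. In Section \ref{filters} we deduce that few orthogonal functions can be correlated in a narrow band of frequencies. In Section \ref{discrete} we show that a continuous part in a cross-spectral measure would produce arbitrarily many such functions. This settles the primitive case. The primitive case and Baker's theorem then give independence at all scales, and the general case follows. The last two sections return to sequences.

\medskip

{\bf Words and substitutions.} We write $|w|$ for the length of a word $w$ and $|w|_b$ for the number of occurrences of the letter $b$ in it. A {\it substitution} on a finite alphabet $A$ is any morphism $\sigma:A^*\to A^*$. Its {\it dominant eigenvalue} is the spectral radius of $M=(|\sigma(a)|_b)_{b,a}$. Suppose that $\sigma(a_0)$ begins with $a_0$, that $|\sigma^n(a_0)|\to\infty$, and that every letter occurs in the fixed point $\fp=\lim\sigma^n(a_0)$. If $\alpha$ is the dominant eigenvalue and $\phi$ is a letter to letter morphism, then $\x=\phi(\fp)$ is called {\it $\alpha$-substitutive}. This is the definition of \cite{Du3}. The interval occupied by $\sigma^n(\fp_i)$ in $\fp=\sigma^n(\fp)$ is an {\it $n$-block of type} $\fp_i$.

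\medskip

{\bf Measures and joinings.} Let $S$ be the shift on two-sided sequences, and extend $\x$ arbitrarily to the negative indices. A {\it frequency measure} of $\x$ is a weak limit point of $\frac1N\sum_{n<N}\delta_{S^n\x}$. A {\it joining} of two probability preserving systems is an invariant measure on their product with the given marginals. The systems are {\it disjoint} if the product measure is the only joining. The {\it Kronecker factor} is the factor generated by the eigenfunctions.

For a flow $(T_t)$ we put $U_tf=f\circ T_t$. A real number $\eta$ is an {\it eigenvalue} of the flow if $U_t\chi=e(\eta t)\chi$ for some $\chi\ne0$. The measure $\nu_{f,g}$ is defined by $\langle U_tf,g\rangle=\int e(t\xi)\,d\nu_{f,g}(\xi)$, and $\nu_f=\nu_{f,f}$. It is absolutely continuous with respect to $\nu_f$ and has total variation at most $\|f\|\|g\|$. Its mass at $\eta$ is $\langle P_\eta f,P_\eta g\rangle$, where $P_\eta$ is the projection on the eigenspace. Norms are $L^2$ norms, $B(z,r)=[z-r,z+r]$, $u\ll v$ means $u=O(v)$, and $u\asymp v$ means $u\ll v\ll u$.

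\section{Preliminary lemmata on tiling flows.}\label{prelim}

Let $\sigma$ have dominant eigenvalue $\alpha>1$. Draw an edge from $a$ to $b$ when $b$ occurs in $\sigma(a)$. The strongly connected components are called {\it classes}. The {\it radius} of a class is the spectral radius of its diagonal block in $M$, and an {\it $\alpha$-class} is a class of radius $\alpha$. In all our statements $\sigma$ may be replaced by a power, so we assume the following.
\begin{enumerate}
\item[N1.] Each diagonal block is primitive or zero.
\item[N2.] The blocks of the $\alpha$-classes have all entries at least $2$.
\item[N3.] For each $\alpha$-class $C$, the maps sending $a\in C$ to the first, and to the last, letter from $C$ in $\sigma(a)$ are idempotent.
\end{enumerate}
Fix $\kappa\in(0,1)$ such that all eigenvalues of $M$ other than $\alpha$ have modulus less than $\alpha^{1-\kappa}$. The next lemma is classical, see \cite{FS,CLR}.

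\begin{lemme}\label{growth}
Unless it is ultimately zero, $|\sigma^n(a)|_b$ is equivalent to $cn^d\theta^n$ with $c>0$. Here $\theta$ is the largest radius of a class met by a path from $a$ to $b$, and $d+1$ is the largest number of classes of radius $\theta$ met by one such path.
\end{lemme}

A letter $a$ is {\it fast} if some path starting at $a$ meets an $\alpha$-class. Then $|\sigma^n(a)|\sim c(a)n^{d}\alpha^n$, and $d$ is the {\it degree} of $a$ and of its class. The other letters are {\it slow} and satisfy $|\sigma^n(a)|\ll\alpha^{(1-\kappa)n}$. An $\alpha$-class of degree $0$ is {\it terminal}.

Let $C$ be a terminal class, and keep only the letters reachable from $C$. Those outside $C$ are slow. Give each letter a length $l(a)>0$, extend $l$ additively to words, and put $h_n(w)=l(\sigma^n(w))$. Now $\alpha$ is a simple eigenvalue, so
\begin{equation}\label{lengths}
h_n(a)=\alpha^n\ell(a)+O(\alpha^{(1-\kappa)n}),
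\end{equation}
with $\ell>0$ on $C$ and $\ell=0$ elsewhere. If $l$ has values in $\QQ(\alpha)$, so has $\ell$. Let $v$ be the positive right eigenvector of the block of $C$ with $\sum_{a\in C}v(a)\ell(a)=1$.

An {\it $n$-tile of type} $a\in C$ is a real interval of length $h_n(a)$ labelled by $a$. An $(n+1)$-tile of type $a$ is cut into consecutive intervals of lengths $h_n(b)$, where $b$ runs through $\sigma(a)$. Those with $b\in C$ are its {\it subtiles}, and the others are {\it gaps}. Let $X$ be the set of sequences $(I_n)$, defined for large $n$, in which $I_n$ is an $n$-tile and a subtile of $I_{n+1}$, and $\bigcup I_n=\RR$. Sequences which ultimately agree are identified. The tiles of such a point are the $I_n$ and their iterated subtiles. Let $T_t$ be the translation by $-t$.

By cutting and stacking, there is an invariant probability $\mu_X$ with the following property:
\begin{quote}
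the origin lies in an $n$-tile of type $a$, at a distance in $du$ from its left end, with probability $\alpha^{-n}v(a)\,du$.
\end{quote}
These prescriptions are consistent because $v$ is an eigenvector, and N2 ensures that $\bigcup I_n=\RR$ almost surely. Compare the measures on stationary Bratteli diagrams in \cite{BKMS}. We call $X$ a {\it tiling flow of ratio} $\alpha$. It is {\it gapless} if all letters belong to $C$. The sets $E_n$ where the origin lies in an $n$-tile increase, and $\mu_X(E_n)\to1$.

A {\it function of level} $n$ is a bounded measurable function which vanishes off $E_n$ and depends only on the type of the $n$-tile containing the origin and on the position of the origin in it. It is also of level $n+1$, and the functions of finite level are dense in $L^2(X)$. By Perron's theorem, the mean of such a function over an $n$-tile tends to its integral as $n\to\infty$. Hence $X$ is ergodic.

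We shall use partial rigidity, which goes back to \cite{DK}. Fix $a\in C$ and a factor $wa$ of $\sigma(a)$ such that $w$ begins with $a$, and put $t_n=h_n(w)$. Let $D_n$ be the set where the origin lies in an $(n+1)$-tile of type $a$, inside the subtile given by the first letter of $w$. With $\delta_0=v(a)\ell(a)/\alpha$ we have
\begin{equation}\label{rigid}
U_{t_n}f=f\ \hbox{ on $D_n$ if $f$ has level $n$},\qquad \ind_{D_n}\to\delta_0\ \hbox{ weakly in }L^2.
\end{equation}
The next lemma is a standard argument, see \cite{Ho,FMN} for primitive subshifts.

\begin{lemme}\label{eigen}
If $l$ has values in $\QQ(\alpha)$, the eigenvalues of $X$ belong to $\QQ(\alpha)$.
\end{lemme}
\pf Let $\chi$ be an eigenfunction of modulus $1$ with eigenvalue $\eta$. For $f$ of level $n$, (\ref{rigid}) gives $|e(\eta t_n)-1|\,\mu_X(D_n)^{1/2}\le2\|\chi-f\|$. So $\eta t_n=K_n+o(1)$ with $K_n\in\ZZ$. The sequence $(t_n)$ satisfies a linear recurrence with integer coefficients, hence so does $(K_n)$ for large $n$. Thus $\sum K_nz^n\in\QQ(z)$, and
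$$
\eta\,\ell(w)=\lim\alpha^{-n}K_n=\lim_{z\uparrow1/\alpha}(1-\alpha z)\sum K_nz^n
$$
belongs to $\QQ(\alpha)$.\fin

Let $\Omega_X$ be the gapless tiling flow obtained by erasing from $\sigma$ the letters outside $C$ and using the lengths $\ell$. Define $\pi_n:E_n\to\Omega_X$ by turning each $(n+j)$-tile, $j\ge 0$, into a $j$-tile of the same type. The nesting is kept, and so is the relative position of the origin in its $n$-tile. The image of $\mu_X|_{E_n}$ has density $h_n(a)/(\alpha^n\ell(a))$ on the $0$-tiles of type $a$, which tends to $1$. For $f\in L^2(\Omega_X)$ we put $J_nf=\ind_{E_n}\cdot f\circ\pi_n$.

\begin{lemme}\label{renorm}
For all $f\in L^2(\Omega_X)$, we have $\|U_{\alpha^nt}J_nf-J_nU_tf\|\to0$ uniformly for $|t|\le\alpha^{\kappa n/4}$.
\end{lemme}
\pf The $J_n$ are uniformly bounded, so we may suppose $f$ bounded and Lipschitz along orbits. Let $j=\lfloor\kappa n/2\rfloor$. Outside a set of $p$ whose measure is $o(1)$ uniformly in $t$, the points $0$ and $\alpha^nt$ lie in $n$-tiles of $p$ and in the same $(n+j)$-tile. Let $u$ be the position of either point in this $(n+j)$-tile, and $u'$ the position of its image in the corresponding $j$-tile. As $|\sigma^j(a)|\ll\alpha^j$, (\ref{lengths}) gives $|\alpha^{-n}u-u'|\ll\alpha^{j-\kappa n}$. So $\pi_nT_{\alpha^nt}\,p=T_{t'}\pi_np$ with $|t'-t|\ll\alpha^{-\kappa n/2}$.\fin

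\section{Large tiles are independent at most scales.}\label{decoupling}

In Sections \ref{decoupling} to \ref{discrete}, $X$ and $Y$ are tiling flows with multiplicatively independent ratios $\alpha$ and $\beta$, and $\rho$ is a joining of them. We take the same $\kappa$ for both, and sets attached to $Y$ carry a prime.

A sequence $(n_i,m_i)$ of pairs of integers is {\it balanced} if $n_i\to\infty$ and $\alpha^{n_i}\asymp\beta^{m_i}$. Any subsequence has a further subsequence along which $\beta^{m_i}/\alpha^{n_i}\to c>0$ and
$$
\int J_{n_i}f\otimes J_{m_i}g\,d\rho\longrightarrow\int f\otimes g\,d\rho_\infty\qquad(f\in L^2(\Omega_X),\ g\in L^2(\Omega_Y))
$$
for some coupling $\rho_\infty$ of $\Omega_X$ and $\Omega_Y$. Indeed, a weak limit of these bilinear forms is given by a Markov operator. By Lemma \ref{renorm}, $\rho_\infty$ is invariant under $T_{ct}\times T_t$.

We say that $(n_i,m_i)$ {\it decouples} if every such $\rho_\infty$ is the product measure. In that case, consider the type of the $n_i$-tile of $X$ at the origin and the relative position $s\in[0,1]$ of the origin in it, together with the same data for the $m_i$-tile of $Y$. Their joint law converges weakly to the product of the law $v(a)\ell(a)\,ds$ and its analogue for $Y$.

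The following lemma plays partial rigidity against mixing along a typical sequence of times. This is a familiar way to prove disjointness, compare \cite{Ch}.

\begin{lemme}\label{generic}
For almost every $c>0$ the flows $(\Omega_X,T_{ct})$ and $(\Omega_Y,T_t)$ are disjoint.
\end{lemme}
\pf Take $t_n=t_0\beta^n$, $D_n$ and $\delta_0$ from (\ref{rigid}) for $\Omega_Y$. For $\xi\ne0$, the averages $\frac1N\sum_{n<N}e(-c\xi t_n)$ tend to $0$ in $L^2(dc)$ on bounded intervals. Integrate this against the maximal spectral type of $\Omega_X$ on functions of mean zero. We get a subsequence of $N$ along which, for almost every $c$,
$$
\frac1N\sum_{n<N}U_{-ct_n}f\to\int f\qquad\hbox{for all }f\in L^2(\Omega_X).
$$
Let $\rho_\infty$ be a joining for such a $c$, and let $f,g\ge0$ have finite level. For large $n$,
\begin{align*}
\int U_{-ct_n}f\otimes g\,d\rho_\infty&=\int f\otimes U_{t_n}g\,d\rho_\infty\\
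&\ge\int f\otimes(\ind_{D_n}g)\,d\rho_\infty\longrightarrow\delta_0\int f\otimes g\,d\rho_\infty .
\end{align*}
Averaging shows that $\delta_0\rho_\infty$ is at most the product measure. Except for countably many $c$, the two flows have no common non-zero eigenvalue. The product measure is then ergodic, and so equals $\rho_\infty$.\fin

Let $\G$ be the set of $c$ such that all elements of $c\,\alpha^\ZZ\beta^\ZZ$ have this property. It has full measure. A balanced sequence decouples whenever all limit points of $\beta^{m_i}/\alpha^{n_i}$ lie in $\G$.

\section{Correlation in a narrow band of frequencies.}\label{filters}

Fix functions $f$ on $X$ and $g$ on $Y$ of finite level. A {\it kernel of width} $L$ is a smooth function $k$ supported in $[-L,L]$. We put
$$
f_k=\int k(t)U_tf\,dt,\qquad \hat k(\xi)=\int k(t)e(t\xi)\,dt,
$$
so that $\langle f_k,g_{k'}\rangle=\int\hat k\,\overline{\hat k'}\,d\nu_{f,g}$ in $L^2(\rho)$. For $z\in\RR$ let $\partial_z=\frac d{dt}-2\pi iz$, the derivative being taken along orbits. Then
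$$
\|\partial_zf_k\|^2=4\pi^2\int|\xi-z|^2|\hat k(\xi)|^2d\nu_f(\xi),
$$
and the variation of $|f_k|$ along a piece of orbit is at most the integral of $|\partial_zf_k|$ over it.

Given $L$, the {\it core} of a tile is the set of its points at distance more than $L$ from both ends. Let $Z_n\subset X$ be the set where the origin lies in the core of an $n$-tile. These sets increase to a set of full measure. Let $n$ be at least the level of $f$. Then $f_k$ vanishes unless the origin is within $L$ of an $n$-tile. On $Z_n$, the functions $f_k$ and $\partial_zf_k$ depend only on the type of the $n$-tile and the position in it. For any function $H$ with this last property, the definition of $\mu_X$ gives
\begin{equation}\label{core}
\int_{\hbox{\scriptsize core of an $n$-tile}}|H|^2\ll\alpha^n\|H\|^2 .
\end{equation}

\begin{lemme}\label{poincare}
There is a constant $K$ with the following property. For all large $L$ and all $z$, every two-dimensional space of kernels of width $L$ contains some $k\ne0$ with $\|f_k\|\le KL\|\partial_zf_k\|$.
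\end{lemme}
\pf Take $n$ with $\alpha^n\asymp L$ such that all $n$-tiles are longer than $2L$. Choose $k\ne0$ so that $F=f_k$ vanishes at the centre of the $(n+1)$-tiles of one fixed type. By (\ref{core}) and the Cauchy--Schwarz inequality, $|F|\ll L\|\partial_zF\|$ on the core of these tiles. This core contains the core of an $n$-tile of each type, so the bound holds on $Z_n$. If $F(p)\ne0$, the origin is within $3L$ of the core of an $n$-tile. Hence, for all $p$,
$$
|F(p)|\ll L\|\partial_zF\|+\int_{-3L}^{3L}|\partial_zF|(T_tp)\,dt .
$$
It remains to take norms.\fin

\begin{prop}\label{bessel}
Let $L_i\to\infty$ and $z_i\in\RR$. Let $k_i^1,\dots,k_i^N$ be kernels of width $L_i$, and put $F_i^j=f_{k_i^j}$ and $G_i^j=g_{k_i^j}$. Suppose that $L_i\|\partial_{z_i}F_i^j\|$ and $L_i\|\partial_{z_i}G_i^j\|$ are bounded and that, as $i\to\infty$,
$$
\langle F_i^j,F_i^{j'}\rangle\to\delta_{jj'},\qquad\langle G_i^j,G_i^{j'}\rangle\to\lambda'\delta_{jj'},\qquad\langle F_i^j,G_i^j\rangle\to\lambda .
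$$
Suppose moreover that one of the following holds:
\begin{enumerate}
\item[(A)] $X$ and $Y$ are gapless, and every balanced sequence with $\alpha^{n_i}\asymp L_i$ decouples;
\item[(B)] every balanced sequence decouples.
\end{enumerate}
Then $N|\lambda|^2\le\lambda'$.
\end{prop}
\pf We omit the index $i$. Put $n=\lfloor\log_\alpha L\rfloor$, $m=\lfloor\log_\beta L\rfloor$ and $A_s=Z_{n+s}\times Z'_{m+s}$. Then $\limsup_i\rho(A_s^c)\to0$ as $s\to\infty$.

Fix a large $s$. On the core of an $(n+s)$-tile, view $u\mapsto e(-zu)F^j(u)$ as a function of the relative position. By (\ref{core}), this function and its derivative are bounded in $L^2$, uniformly in $i$. So the $F^j$ are uniformly bounded on $Z_{n+s}$, and the products $F^j\overline{F^{j'}}$ are equicontinuous functions of the relative position. The same holds for the $G^j$.

Let $\Gamma$ and $\Gamma'$ be the Gram matrices of the $\ind_{Z_{n+s}}F^j$ and of the $\ind_{Z'_{m+s}}G^j$. We have $0\le\Gamma\le(1+o(1))I$ and $0\le\Gamma'\le(\lambda'+o(1))I$. Decoupling and Ascoli's theorem give
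$$
\int_{A_s}\Big|\sum_jF^j\overline{G^j}\Big|^2d\rho={\rm tr}(\Gamma\Gamma')+o(1)\le N\lambda'+o(1).
$$
Since $\int\sum_jF^j\overline{G^j}\,d\rho\to N\lambda$, it suffices to prove, for $F=F^j$ and $G=G^j$, that
\begin{equation}\label{rest}
\lim_{s\to\infty}\limsup_{i\to\infty}\int_{A_s^c}|FG|\,d\rho=0 .
\end{equation}

\medskip

{\bf First case: (A) holds.} For a fixed large $s_1$, the interval $[-L,L]$ is covered by two adjacent $(n+s_1)$-tiles. By primitivity there is $s_2$ such that every pair of adjacent types which occurs at all occurs in $\sigma^{s_2}(a)$. So every value of $F$ is taken on the closure of the core of an $(n+s_1+s_2)$-tile. Thus $F$ is uniformly bounded, and likewise $G$. This gives (\ref{rest}).

\medskip

{\bf Second case: (B) holds.} Here $F$ and $G$ may concentrate near the ends of very large tiles, and we must show that they do not do so at the same places. For fixed large $s_0$, $F$ is bounded on $Z_{n+s_0}$ and $G$ is bounded on $Z'_{m+s_0}$. The part of $A_s^c$ where one of these two events occurs therefore contributes $O_{s_0}(\rho(A_s^c)^{1/2})$. Put $F_r=F\ind_{Z_{r+1}\setminus Z_r}$ and $G_{r'}=G\ind_{Z'_{r'+1}\setminus Z'_{r'}}$. It remains to show that
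\begin{equation}\label{schur}
\lim_{s_0\to\infty}\limsup_{i\to\infty}\sum_{r\ge n+s_0}\ \sum_{r'\ge m+s_0}\int|F_rG_{r'}|\,d\rho=0 .
\end{equation}

Let $V_r(u)$ be the set where the origin is within $u$ of an end of an $r$-tile, so that $\mu_X(V_r(u))\ll u\alpha^{-r}$. Put $W(u)=V_r(u)\times V'_{r'}(u)$. The function $F_r$ vanishes off $V_r(L)$. An interval of length $L$ meets at most two $(r+1)$-tiles, so (\ref{core}) gives $\int_0^L|F_r(T_tp)|^2dt\ll\alpha^r\|F_r\|^2$ for all $p$. Averaging over $t\in[0,L]$ and applying the Cauchy--Schwarz inequality in $t$, we get
$$
\int|F_rG_{r'}|\,d\rho\ll\varepsilon(r,r')\|F_r\|\|G_{r'}\|,\qquad\varepsilon(r,r')=\frac{(\alpha^r\beta^{r'})^{1/2}}L\,\rho(W(2L)).
$$
The marginals of $\rho$ show that $\varepsilon(r,r')\ll\exp(-\frac12|\log(\alpha^r/\beta^{r'})|)$.

Now fix $\Lambda>0$ and $\eta\in(0,1)$, and suppose $|\log(\alpha^r/\beta^{r'})|\le\Lambda$. Put $u=\eta\alpha^r$, which exceeds $2L$ if $s_0$ is large. During the times $|t|\le u$, an orbit spends a time $O(L)$ in $W(2L)$, and no time at all unless it starts in $W(2u)$. Hence $u\,\rho(W(2L))\ll L\,\rho(W(2u))$. By (B), $\rho(W(2u))\ll_\Lambda\eta^2+o(1)$ as $r\to\infty$. So $\varepsilon(r,r')\ll_\Lambda\eta$ for all these pairs once $i$ is large.

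The row sums and column sums of $\varepsilon$ are therefore $O(e^{-\Lambda/2})+O_\Lambda(\eta)$. As $\sum\|F_r\|^2$ and $\sum\|G_{r'}\|^2$ are bounded, Schur's test gives (\ref{schur}).\fin

\section{The cross-spectral measures are discrete.}\label{discrete}

\subsection{Zooming in on a continuous part.}

We keep $f$ and $g$, and in this subsection we suppose that $\nu_{f,g}$ is not discrete. Write $\nu=\nu_f$ and let $\nu_d$ be its discrete part. By the differentiation theorem for Radon measures \cite[Chapter 2]{Ma}, there are $\omega\in\RR$, $\lambda\ne0$ and $\lambda'\ge0$ such that the measure
$$
\nu^*=|\nu_{f,g}-\lambda\nu|+|\nu_g-\lambda'\nu|+\nu_d
$$
satisfies, as $r\to0$,
\begin{equation}\label{lebesgue}
\nu^*(B(\omega,r))=o\big(\nu(B(\omega,r))\big),\qquad r^{-2}\nu(B(\omega,r))\to\infty .
\end{equation}
Indeed, $\nu$-almost every $\omega$ which is not an atom and where $d\nu_{f,g}/d\nu\ne0$ will do.

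The tangent measures of $\nu$ at $\omega$ could all be Dirac masses. To see beyond a dominant cluster of mass, we weight $\nu$ by affine functions. A {\it zoom} is a sequence $(z_i,R_i,\delta_i)$, with $R_i,\delta_i>0$ tending to $0$, which has the following two properties. First, the form $Q_i(P)=\int_{B(z_i,R_i)}|P|^2d\nu$ is positive definite on the complex polynomials $P$ of degree at most $1$. Secondly, for some constants $K$ and $d$,
\begin{equation}\label{zoom}
\int_{B(z_i,tR_i)}|P|^2\,d(\nu+\delta_i^{-1}\nu^*)\le Kt^d\,Q_i(P)
\end{equation}
for all such $P$, all $t\ge1$ and all $i$.

\begin{lemme}\label{exists}
There is a zoom with $d=5$.
\end{lemme}
\pf Let $0<\delta<1/20$ and $\tilde\nu=\nu+\delta^{-1}\nu^*$. The implied constants in this proof are absolute. Let $r$ maximize $r^{-2}\nu(B(\omega,r))$ on $[r_0,\infty)$. By (\ref{lebesgue}), if $r_0$ is small enough then $r$ is as small as we wish and, after normalizing so that $\nu(B(\omega,r))=1$,
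\begin{equation}\label{doubling}
\tilde\nu(B(\omega,tr))\le2t^2\qquad(t\ge1).
\end{equation}
Let $B(z,s)$ be a shortest closed subinterval of $B(\omega,r)$ of $\nu$-measure at least $1/10$. The atoms of $\nu$ in $B(\omega,r)$ have mass at most $2\delta$, so $s>0$. Put $S_0=B(z,2s)$ and $S_j=B(z,2^{j+1}s)\setminus B(z,2^js)$ for $j\ge1$. Let $J$ be the least integer with $2^Js\ge r$. Since $S_0$ is covered by three intervals of radius less than $s$, we have $\sum_{j=1}^J\nu(S_j)\ge7/10$. Set
$$
w_j=\sum_{i\le j}4^{i-j}\tilde\nu(S_i)+\sum_{i>j}8^{j-i}\tilde\nu(S_i).
$$
By (\ref{doubling}), $\sum_{i\le J+k}\tilde\nu(S_i)\ll4^k$ for $k\ge0$, whence $\sum_{j\le J}w_j\ll1$. So there is $j\in[1,J]$ with $0<w_j\ll\nu(S_j)\ll1$. Let $R=2^{j+1}s\le4r$. For $t\ge1$ we have
\begin{equation}\label{moments}
\tilde\nu(B(z,tR))\ll t^2,\qquad\int_{B(z,tR)}|\xi-z|^2d\tilde\nu\ll t^5R^2w_j\ll t^5R^2\nu(S_j).
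\end{equation}

Let $P(\xi)=c_0+c_1(\xi-z)$ and $Q=\int_{B(z,R)}|P|^2d\nu$. If $\xi\in B(z,s)$ and $\xi'\in S_j$, then $|\xi-\xi'|\ge R/4$, so $|c_1|^2R^2\ll|P(\xi)|^2+|P(\xi')|^2$. Averaging over $\xi$ and $\xi'$ with respect to $\nu$ gives $|c_1|^2R^2\nu(S_j)\ll Q$. Next, integrate $|c_0|^2\le2|P(\xi)|^2+2|c_1|^2|\xi-z|^2$ over $B(z,s)$ and use (\ref{moments}). This gives $|c_0|^2\ll Q$. These two bounds show that $Q$ is positive definite, and with (\ref{moments}) they give (\ref{zoom}). We conclude by letting $\delta$ and $r$ tend to $0$.\fin

\begin{lemme}\label{goodzoom}
There is a zoom such that every balanced sequence with $\alpha^{n_i}\asymp1/R_i$ decouples.
\end{lemme}
\pf Start with the zoom of Lemma \ref{exists}. For $j\in\NN$ let $Q_{i,j}$ be the form $\int_{B(z_i,\alpha^jR_i)}|P|^2d\nu$, and let $\Delta_i(j)=\log_\alpha(\det Q_{i,j}/\det Q_{i,0})$. This function of $j$ is non-decreasing, and $0\le\Delta_i(j)\le K_1+10j$ for a constant $K_1$.

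Call $j$ {\it tame} for $i$ if $\Delta_i(j')-\Delta_i(j)\le20(j'-j)$ for all $j'\ge j$. Both eigenvalues of $Q_{i,j'}$ relative to $Q_{i,j}$ are at least $1$, so tameness implies $Q_{i,j'}\le\alpha^{20(j'-j)}Q_{i,j}$. Hence, for tame $j$, the triple $(z_i,\alpha^jR_i,\alpha^{5j}\delta_i)$ satisfies (\ref{zoom}) with $d=20$ and a constant independent of $i$ and $j$.

Suppose that $N'$ of the integers $j<N$ are not tame. Going from left to right, cover them by disjoint intervals $[j,j')$, with $j<N$, on which $\Delta_i$ increases by more than $20(j'-j)$. If the last interval goes beyond $N$ by $b\ge0$, then $20(N'+b)\le K_1+10(N+b)$. So $N'\le N/2+K_1/20$.

Pass to a subsequence of $i$ along which each $j$ is ultimately tame or ultimately not tame, and $\lfloor\log_\alpha(1/R_i)\rfloor\log\alpha$ converges to some $u$ in $\RR/(\log\beta)\ZZ$. The ultimately tame $j$ have lower density at least $1/2$. By multiplicative independence, the sequence $u-j\log\alpha$ is equidistributed in this circle. So the closure of its terms with $j$ ultimately tame has positive measure, and contains $-\log c$ for some $c\in\G$.

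Choose such $j_1,j_2,\dots$ with $u-j_k\log\alpha\to-\log c$. Then choose $i_k$ increasing so fast that $j_k$ is tame for $i_k$ and that $\alpha^{j_k}R_{i_k}$ and $\alpha^{5j_k}\delta_{i_k}$ tend to $0$. The corresponding triples form a zoom. For any balanced sequence at the scales of this zoom, the limit points of $\beta^m/\alpha^n$ lie in $c\,\alpha^\ZZ\beta^\ZZ\subset\G$.\fin

\begin{lemme}\label{many}
Let a zoom and an integer $N$ be given. Along a subsequence, there are kernels of width $L_i\asymp1/R_i$ satisfying the hypotheses of Proposition \ref{bessel}, apart from {\rm (A)} and {\rm (B)}, with the numbers $\lambda$ and $\lambda'$ chosen above.
\end{lemme}
\pf Let $P_i^1,P_i^2$ be an orthonormal basis for $Q_i$. For $k=1,2$, let $\nu_i^k$ be the image of $|P_i^k|^2\nu$ under $\xi\mapsto u=(\xi-z_i)/R_i$. By (\ref{zoom}), $\nu_i^k([-t,t])\le Kt^d$ for $t\ge1$. So, along a subsequence, $\nu_i^k$ converges to a measure $\nu^k$ against all rapidly decreasing continuous functions. Note that if $\zeta$ is a kernel of width $L$ and $P$ is a polynomial, then $P(\xi)\hat\zeta(u)$ is the transform of a kernel of width $L/R_i$.

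We claim that $\nu^1+\nu^2$ has unbounded support. Fix a kernel $\zeta$ of width $1$ with $|\hat\zeta|\ge1$ on $[-1,1]$, and let $t\ge1$. Apply Lemma \ref{poincare} to the kernels with transforms $P(\xi)\hat\zeta(u/t)$, which have width $1/(tR_i)$. Normalize the resulting $P$ by $Q_i(P)=1$. Then $|P|^2\le|P_i^1|^2+|P_i^2|^2$, and in the limit we get
$$
1\ll\int(u/t)^2\,|\hat\zeta(u/t)|^2\,d(\nu^1+\nu^2)(u),
$$
with a constant independent of $t$. If the support were bounded, the right side would tend to $0$ as $t\to\infty$. This proves the claim.

We may thus suppose that $\nu^1$ has infinite support. Transforms of kernels take arbitrary values on any finite set, so there are kernels $\zeta_1,\dots,\zeta_N$ whose transforms are orthonormal in $L^2(\nu^1)$. Define $k_i^j$ by $\hat k_i^j(\xi)=P_i^1(\xi)\hat\zeta_j(u)$. The conditions on the $F_i^j$ follow from $\nu_i^1\to\nu^1$. By (\ref{zoom}), the image of $|P_i^1|^2\nu^*$ gives mass at most $K\delta_it^d$ to $[-t,t]$ for $t\ge1$. In the remaining conditions we may therefore replace $\nu_g$ by $\lambda'\nu$ and $\nu_{f,g}$ by $\lambda\nu$, with an error $O(\delta_i)$.\fin

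\subsection{Gapless flows.}

\begin{prop}\label{gapless}
If $X$ and $Y$ are gapless, then $\nu_{f,g}$ is discrete for all $f\in L^2(X)$ and $g\in L^2(Y)$.
\end{prop}
\pf By density we may suppose $f$ and $g$ of finite level. If $\nu_{f,g}$ were not discrete, Lemmas \ref{goodzoom} and \ref{many} and case (A) of Proposition \ref{bessel} would give $N|\lambda|^2\le\lambda'$ for every $N$. This is impossible since $\lambda\ne0$.\fin

\subsection{Flows with gaps.}

We need Baker's theorem \cite[Theorem 3.1]{Ba} in the following form: {\it if $\alpha,\beta,c$ are positive algebraic numbers, there is $K$ such that $|c^{-1}\beta^m\alpha^{-n}-1|\ge(n+m)^{-K}$ for all $n,m\ge1$ for which the left side is not zero.}

\begin{prop}\label{allscales}
If $X$ and $Y$ are built with $l\equiv1$, every balanced sequence decouples.
\end{prop}
\pf Let $c$ and $\rho_\infty$ be obtained along a sequence $(n,m)$ as in Section \ref{decoupling}. The flow $(\Omega_X,T_{ct})$ is the gapless tiling flow with lengths $\ell/c$, so Proposition \ref{gapless} applies to $\rho_\infty$. To prove that $\rho_\infty$ is the product measure, it is therefore enough to show that $\int\chi\otimes\overline{\chi'}\,d\rho_\infty=0$ whenever $\chi$ and $\chi'$ are eigenfunctions of $\Omega_X$ and $\Omega_Y$ whose eigenvalues satisfy $c\eta=\eta'\ne0$.

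In this situation $c$ is algebraic by Lemma \ref{eigen}. Put
$$
I=\int J_n\chi\otimes\overline{J_m\chi'}\,d\rho,\qquad\Delta=\frac\eta{\alpha^n}-\frac{\eta'}{\beta^m}=\frac{\eta'}{\beta^m}\big(c^{-1}\beta^m\alpha^{-n}-1\big).
$$
By multiplicative independence, $\Delta$ vanishes for at most one pair $(n,m)$. For the others, Baker's theorem shows that $t=1/(2\Delta)$ satisfies $|t|\ll\beta^m(n+m)^K$. Hence $t\alpha^{-n}$ and $t\beta^{-m}$ are ultimately in the ranges allowed by Lemma \ref{renorm}. The invariance of $\rho$ under $T_t\times T_t$ gives $I=e(\Delta t)I+o(1)=-I+o(1)$. So $I\to0$.\fin

\begin{theo}\label{flows}
If $X$ and $Y$ are built with $l\equiv1$, then for all $f\in L^2(X)$ and $g\in L^2(Y)$ the measure $\nu_{f,g}$ is carried by the countable set $\QQ(\alpha)\cap\QQ(\beta)$.
\end{theo}
\pf By Proposition \ref{allscales}, condition (B) holds. So the proof of Proposition \ref{gapless} applies, with case (B) in place of case (A), and $\nu_{f,g}$ is discrete. Its atoms are eigenvalues of both flows, and we apply Lemma \ref{eigen}.\fin

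\section{Proof of Theorem \ref{main}.}\label{proofmain}

Let $\x=\phi(\fp)$ be $\alpha$-substitutive. For a terminal class $C$, let $X_C$ be the tiling flow with $l\equiv1$. It is the suspension, with height $1$, of the system $X_C^0$ formed by the points whose tiles have integer ends. Writing $\phi(\sigma^n(a))$ in every $n$-tile of type $a$ defines a factor map from $X_C^0$ to the shift. The image measure $\mu_C$ is ergodic. For $a\in C$, the frequencies of words in $\phi(\sigma^n(a))$ tend to those given by $\mu_C$.

A fast letter $b$ is {\it essential} if $|\sigma^n(a_0)|_b\asymp|\sigma^n(a_0)|$. If a fast letter is not in a terminal class, every path from $a_0$ to it can be extended to meet one more $\alpha$-class. So, by Lemma \ref{growth}, the essential letters form a union of terminal classes.

\begin{lemme}\label{frequency}
The integers not covered by the $K$-blocks of essential type have upper density $O(\alpha^{-\kappa K})$. Every frequency measure of $\x$ is a convex combination of the $\mu_C$ with $C$ essential, and each of these is one of its ergodic components.
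\end{lemme}
\pf Given $N$, let $n$ be minimal with $|\sigma^n(a_0)|\ge N$. The interval $[0,N)$ is covered by the $K$-blocks corresponding to the letters of $\sigma^{n-K}(a_0)$, and there are $O(\alpha^{-K}N)$ of them. Those of slow type cover $O(\alpha^{-\kappa K}N)$ integers. Those of fast inessential type cover $o(N)$ integers. For $C$ essential and $N$ large, the $K$-blocks with type in $C$ inside the prefix $\sigma^{n-1}(a_0)$ cover a proportion of $[0,N)$ which is bounded below independently of $K$. We conclude by letting $N$, and then $K$, tend to infinity.\fin

Now let $\rho$ be as in Theorem \ref{main}. By Lemma \ref{frequency} and the ergodic decomposition, $\rho$ is a finite convex combination of joinings of measures $\mu_C$ and $\mu'_D$ attached to $\x$ and $\y$. So we may suppose that it is such a joining. Lift it to a joining of $X_C^0$ and $Y_D^0$, and then to a joining of the flows $X_C$ and $Y_D$ by giving both points the same uniform height in $[0,1)$. View $f$ and $g$ as functions on the flows which do not depend on the height. The integral in Theorem \ref{main} is then $\langle U_hf,g\rangle=\int e(h\xi)\,d\nu_{f,g}$, and Theorem \ref{flows} gives the result.

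For the last assertion, take for $\rho$ a limit point of $\frac1{N_j}\sum_{n<N_j}\delta_{(S^n\x,S^n\y)}$, and for $f$ and $g$ the coordinates of index $0$.\fin

\noindent{\bf Proof of Corollary \ref{disjoint}.} The invariant measure of a primitive substitution is the frequency measure of a fixed point of one of its powers. By Theorem \ref{main}, in every joining $\langle f,g\rangle$ is the sum of the inner products of the projections of $f$ and $g$ on the eigenspaces. This is relative independence over the Kronecker factors. It gives disjointness when $1$ is the only common eigenvalue, while any other common eigenvalue yields a non-trivial common factor. Finally, in the relative product over a common factor we can take $f=g$ to be any function on that factor, and its spectral measure is then discrete.\fin

\noindent{\bf Proof of Corollary \ref{ortho}.} Let $\theta\in\QQ(\alpha)\cap\QQ(\beta)$ and let $a$ belong to a terminal class $C$. The word $\phi(\sigma^n(a))$ has length $\asymp\alpha^n$ and occurs in $\x$ at a position $O(\alpha^n)$. So its mean against $h\mapsto e(-h\theta)$ tends to $0$. Let $f$ be the coordinate of index $0$. Cutting orbits into $n$-tiles, we see that $\frac1H\sum_{h<H}e(-h\theta)f\circ S^h\to0$ in $L^2(\mu_C)$. Thus $f$ has no component on the eigenspace of $e(\theta)$, and every limit correlation in Theorem \ref{main} vanishes.\fin

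\noindent{\bf Example.} The correlation in Theorem \ref{main} need not be periodic. Let ${\rm val}_b(n)$ be the exponent of the largest power of $b$ dividing $n$. Take $\x_n=(-1)^{{\rm val}_2(n+1)}$ and $\y_n=(-1)^{{\rm val}_6(n+1)}$, which are automatic in bases $2$ and $6$. Averaging $(-1)^{{\rm val}_6}$ over the $3$-adic coordinate gives $\frac12+\frac12(-\frac13)^{{\rm val}_2}$. The coefficient of $r^{{\rm val}_2}$ at a character of order $2^j$, $j\ge1$, is $2^{1-j}r^{j-1}(r-1)/(2-r)$. So every dyadic rational in $(0,1)$ is a frequency of the correlation.

\section{Proof of Theorem \ref{density}.}

One implication is obvious. For the other, let $\y$ be generated by $\tau$ and $\psi$, and let $N_j\to\infty$ be such that $\x_n\ne\y_n$ for only $o(N_j)$ integers $n<N_j$. We first show that $\x$ is locally periodic almost everywhere. We then show that its local pattern and phase do not change.

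\subsection{Local periodicity.}

\begin{lemme}\label{period}
There is $P\ge1$ which is a period of $\phi(\sigma^n(a))$ for all essential letters $a$ and all large $n$, and likewise for $\tau$.
\end{lemme}
\pf The sequences $\x$ and $\y$ have a common frequency measure. By Lemma \ref{frequency}, for each essential class $C$ there is an essential class $D$ of $\tau$ with $\mu_C=\mu'_D$. Lift the diagonal joining to the flows as in Section \ref{proofmain}. Almost surely the two points then spell the same sequence at the same places.

Choose $m=m(n)$ with $\beta^m\asymp\alpha^n$ such that the $m$-tiles of $Y_D$ are at least three times as long as the $n$-tiles of $X_C$. Fix $a\in C$, $b\in D$ and a small $\varepsilon>0$. For $s\in\{\frac12,\frac12+\varepsilon\}$, consider the following event: the origin has relative position in $[s,s+\varepsilon^2]$ in an $n$-tile of type $a$, and in $[\frac12,\frac12+\varepsilon^2]$ in an $m$-tile of type $b$. By Proposition \ref{allscales}, both events have positive probability for large $n$. So $\phi(\sigma^n(a))$ has two occurrences in $\psi(\tau^m(b))$ at distance $(\varepsilon+O(\varepsilon^2))|\sigma^n(a)|$, and this distance is a period of it. (Krebs \cite{Kr} obtains local periods in a similar way.)

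The least period of $\phi(\sigma^n(a))$ is therefore $o(\alpha^n)$. Since $\sigma^n(a)$ is a factor of $\sigma^{n+1}(a)$, the theorem of Fine and Wilf shows that this least period is ultimately constant. The same holds for $\tau$, and we take a common multiple.\fin

Replace $\sigma$ by a power with $M^2\equiv M\pmod P$, and attach to $\fp_i$ the residue $r$ of $|\sigma(\fp_0\cdots\fp_{i-1})|$ modulo $P$. The new sequence is fixed by the substitution
$$
(a,r)\mapsto(b_1,r)\,(b_2,r+|\sigma(b_1)|)\,(b_3,r+|\sigma(b_1b_2)|)\cdots,
$$
where $\sigma(a)=b_1b_2b_3\cdots$. We keep only the letters which occur, and take a further power to restore N1--N3. The lengths of the iterates are those of a power of $\sigma$, and essential letters lie above essential letters. So we may suppose that, for $K\ge1$, the type of a $K$-block determines its position modulo $P$.

For $a$ essential and $K$ large, $\x$ then agrees on all $K$-blocks of type $a$ with a single $P$-periodic sequence $\z(a,K)$. By N2, $\z(a,K+1)=\z(a',K)$ for all $a,a'$ in the same class $C$. So this sequence depends only on $C$, and we call it $\z_C$.

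Regard the finitely many $P$-periodic sequences as {\it colours}. Give each terminal class its own copy of the slow letters reachable from it. Colour each essential class $C$ and its copies by $\z_C$, and give one fixed colour to all other letters. We obtain an $\alpha$-substitutive sequence of colours $\tilde\x$. By Lemma \ref{frequency}, for all $t$ outside a set of density zero, $\x$ agrees on $[t,t+P)$ with the periodic sequence $\tilde\x_t$. Define $\tilde\y$ in the same way. Then $\tilde\x_t\ne\tilde\y_t$ for only $o(N_j)$ integers $t<N_j$.

It remains to prove that $\tilde\x$ and $\tilde\y$ have one and the same colour outside a set of density zero. From now on we work with these coloured sequences.

\subsection{Profiles and islands.}

Identify the colours with the vertices of a simplex, and a coloured word with a step function on $[0,1]$. The {\it profile} of a sequence of words is the weak limit of these functions, when it exists.

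For a fast letter $a$, the words $\sigma^n(a)$ have a profile $\Phi_a$. To see this, cut them into the words $\sigma^{n-K}(b)$, where $b$ runs through $\sigma^K(a)$. By Lemma \ref{growth}, the lengths and colour counts of the pieces, divided by $|\sigma^n(a)|$, converge to limits which are $O(\alpha^{-K})$. We call $a$, and the blocks of type $a$, {\it pure} if $\Phi_a$ is constant and equal to a vertex. Terminal classes are pure by construction.

Let $C$ be an $\alpha$-class and, for $a\in C$, let $q(a)$ be the mean of $\Phi_a$. The letters of $\sigma(a)$ outside $C$ are slow or have smaller degree. Hence $a\mapsto c(a)$ and the coordinates of $a\mapsto c(a)q(a)$ all lie in the left eigenspace of the block of $C$ for $\alpha$. So $q(a)$ equals a constant $q_C$, and cutting into pieces gives $\Phi_a\equiv q_C$. We call $C$ {\it mixed} if $q_C$ is not a vertex.

Let $C$ be mixed, of degree $d\ge1$. For $a\in C$ write $\sigma^k(a)=P_k(a)B_k(a)S_k(a)$, where $P_k(a)$ and $S_k(a)$ have no letter in $C$, and $B_k(a)$ begins and ends with a letter of $C$. Let $bwb'$ be a factor of $\sigma(a)$ such that $b,b'\in C$ and $w$ has no letter in $C$. In every $(k+1)$-block of type $a$ it determines an occurrence of
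$$
W_k=S_k(b)\,\sigma^k(w)\,P_k(b'),
$$
which we call an {\it island of level} $k$. There are finitely many families $W=(W_k)$. By N3, for $k\ge2$,
\begin{equation}\label{island}
W_k=s\,\sigma(s)\cdots\sigma^{k-2}(s)\ \sigma^{k-1}(w')\ \sigma^{k-2}(s')\cdots\sigma(s')\,s',
\end{equation}
where $s,w',s'$ are fixed words whose letters are slow or of degree less than $d$. So $|W_k|/(k^{d-1}\alpha^k)$ converges. We retain only the families for which the limit is positive. By (\ref{island}), each of them has a profile.

In the same way $|P_k(a)|+|S_k(a)|\ll k^{d-1}\alpha^k$. So $|B_k(a)|\sim c(a)k^d\alpha^k$, and the words $B_k(a)$ have profile $q_C$. For every $k'<k$, an island of level $k$ is immediately preceded and followed by words of the form $B_{k'}(\cdot)$. We can choose $k'$ so that their lengths are comparable to any fixed large multiple of $|W_k|$.

Now rescale $\tilde\x$ so that an island $W_k$ becomes $[0,1]$. By the above, as $k\to\infty$ the result converges weakly on bounded intervals, whichever occurrence is chosen, to a function $\Psi_W$ on $\RR$ with
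\begin{equation}\label{outside}
\Psi_W=q_C\quad\hbox{outside }[0,1].
\end{equation}
Let $p(W)\in[0,1]$ be the measure of the set where $\Psi_W$ is a vertex.

\begin{lemme}\label{cover}
For every $\varepsilon>0$ there are $\delta,\varepsilon'>0$ with the following property. Let $\K\subset\NN$ have upper density less than $\varepsilon'$, and let $a$ be fast. For large $n$, all but a proportion $\varepsilon$ of an $n$-block of type $a$ is covered by disjoint pure blocks whose least length tends to infinity with $n$. Each of these pure blocks satisfies one of the following:
\begin{enumerate}
\item[(i)] it has length at least $\delta|\sigma^n(a)|$;
\item[(ii)] it lies in an island $W_k$ with $k\notin\K$ and $|W_k|\ll|\sigma^n(a)|/n$, and it has length at least $\delta|W_k|$.
\end{enumerate}
\end{lemme}
\pf We use induction on the degree $d$ of $a$. Cut the block into $(n-K)$-blocks. Those whose type is slow or has degree less than $d$ are negligible as $n\to\infty$. If $b$ has degree $d$ and is not in an $\alpha$-class, no path from $a$ to $b$ meets an $\alpha$-class. So the blocks of such types take up a proportion $O(\alpha^{-\kappa K})$. Fix $K$ large. We are left with types in $\alpha$-classes of degree $d$. The pure ones give blocks of kind (i), and this settles the case $d=0$.

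It remains to treat an $n$-block whose type $b$ is in a mixed class $C$ of degree $d$. It consists of $P_n(b)$, of $S_n(b)$, of $O(\alpha^n)$ letters of $C$ and, for each $k<n$, of $O(\alpha^{n-k})$ islands of level $k$. The first three parts are negligible, and so are the families we did not retain. The islands of a given level take up a proportion $O(1/n)$. So discarding the levels $k\in\K$ and $k\le\sqrt n$ costs a proportion $O(\varepsilon')+o(1)$.

By (\ref{island}), up to an arbitrarily small proportion, each remaining island is a union of boundedly many blocks of degree $d-1$ whose lengths are comparable to its own. Apply the induction hypothesis to these blocks. After decreasing $\delta$, all the pure blocks obtained are of kind (ii).\fin

\subsection{Only one colour survives.}

Since $\sigma^{n-1}(a_0)$ is a prefix of $\sigma^n(a_0)$, the profile $\Phi=\Phi_{a_0}$ satisfies $\Phi(t/\alpha)=\Phi(t)$ almost everywhere. The corresponding profile for $\tilde\y$ satisfies $\Phi'(t/\beta)=\Phi'(t)$. Along a subsequence, the prefixes of length $N_j$ of $\tilde\x$ and $\tilde\y$ have a common profile $\Phi(ct)=\Phi'(c't)$, with $c,c'\in(0,1]$. As a function of $-\log t$, it has the incommensurable periods $\log\alpha$ and $\log\beta$. So $\Phi$ and $\Phi'$ are equal almost everywhere to the same constant $q$. If $q$ is a vertex, that colour has density one in both sequences and we are done.

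Suppose that $q$ is not a vertex. For $\eta>0$, let $\K$ be the set of $k$ such that
$$
\left|\log\frac{p(W)\,|W_k|}{p(W')\,|W'_{k'}|}\right|<\eta
$$
for some $k'$ and some families $W$ of $\tilde\x$ and $W'$ of $\tilde\y$ with $p(W)p(W')>0$. For given families, coming from classes of degrees $d$ and $d'$, this inequality forces $k'/k\to\log\alpha/\log\beta$. It then confines $k\log\alpha+(d-d')\log k$, for large $k$, to a fixed arc of length $O(\eta)$ modulo $\log\beta$. The successive differences of this sequence tend to $\log\alpha$, so it is equidistributed modulo $\log\beta$ (see \cite[Chapter 1, Section 3]{KN}; a related density statement is used in \cite{Du2}). Hence $\K$ has upper density $O(\eta)$.

Apply Lemma \ref{cover}, with $\varepsilon$ and then $\eta$ small, to the shortest prefix $\sigma^n(a_0)$ of length at least $N_j$. Do the same for $\tilde\y$, with the empty set in place of $\K$. As $q$ is not a vertex, blocks of kind (i) do not occur for large $j$. Let ${\mathcal E}_j$ be the set of $t<N_j$ such that $\tilde\x_t\ne\tilde\y_t$, or such that $t$ lies in a chosen pure block of either sequence without carrying its colour. It has $o(N_j)$ elements.

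By the Hardy--Littlewood maximal inequality there is $t_j\in[N_j/4,3N_j/4]$ with the following two properties. It lies in a chosen block $I_j$ of $\tilde\x$ and in a chosen block $I'_j$ of $\tilde\y$. Moreover ${\mathcal E}_j$ has density $o(1)$, uniformly, in all the intervals containing $t_j$. Let $W_{k_j}\supset I_j$ and $W'_{k'_j}\supset I'_j$ be the islands given by (ii), and let $r_j$ and $r'_j$ be their lengths. These lengths tend to infinity and are $o(N_j)$. Along a subsequence the families $W$ and $W'$ are fixed, and $r'_j/r_j\to s\in[0,\infty]$. The presence of $I_j$ and $I'_j$ shows that $p(W)>0$ and $p(W')>0$.

\medskip

{\bf First case: $s=\infty$ or $s=0$.} If $s=\infty$, then $I'_j$ contains an interval of length $3r_j$ with one end at $t_j$. On this interval $\tilde\y$, and hence $\tilde\x$, has a single colour up to a proportion $o(1)$. This contradicts (\ref{outside}). The case $s=0$ is symmetric.

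\medskip

{\bf Second case: $0<s<\infty$.} Rescaling both sequences by $r_j$ around $t_j$, we get $\Psi_W(u)=\Psi_{W'}((u-u_0)/s)$ almost everywhere, for some $u_0$. Hence $p(W)=s\,p(W')$, that is, $p(W)r_j/(p(W')r'_j)\to1$. This contradicts $k_j\notin\K$.

\medskip

So $q$ is a vertex, and Theorem \ref{density} is proved.\fin

\end{document}
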